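\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,tikz-cd,hyperref}
\usepackage[capitalize]{cleveref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\MUG}{MU^{((G))}}
\newcommand{\HZ}{H\underline{\mathbb{Z}}_{(2)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of Cofreeness in Real Bordism Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Carrick's theorem that $N_{C_2}^{C_{2^n}}MU_\R$ is cofree for all $n$. The key observation is that, in any fixed degree, multiplication by the norm of a sufficiently high polynomial generator is injective. This follows from the Reduction Theorem of Hill, Hopkins, and Ravenel by splitting a quotient of monomial ideals. The Segal Conjecture for $C_2$ is not used, and is recovered as a consequence.
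\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a direct proof of the following theorem of Carrick \cite{Car}.

\begin{theorem}\label{main}
Let $G=C_{2^n}$ with $n>0$. The $G$-spectrum $\MUG=N_{C_2}^GMU_\R$ is cofree; that is,
\[\MUG\to F(EG_+,\MUG)\]
is an equivalence.
\end{theorem}

For $n=1$ this goes back to a computation of Hu and Kriz \cite{HK}. Hill, Hopkins, and Ravenel (HHR) proved the corresponding statement for a localization of $\MUG$ as part of their solution of the Kervaire invariant problem (\cite{HHR}, Section 10). Carrick showed that the case $n=2$ implies the Segal Conjecture for $C_2$:

\begin{theorem}\label{segal}
If $X$ is a bounded below spectrum, then the Tate diagonal $X\to(N_e^{C_2}X)^{tC_2}$ is an equivalence after $2$-completion.
\end{theorem}

This is due to Lin \cite{Lin} for the sphere, to Lun{\o}e-Nielsen and Rognes \cite{LNR} for spectra of finite type, and to Nikolaus and Scholze \cite{NS} in general. Hahn and Wilson \cite{HW} gave a proof by descent, and Nikolaus \cite{Nik} recently gave a short one based on B\"okstedt periodicity.

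There are two routes to \cref{main} in \cite{Car}. The first combines the Hu--Kriz computation, \cref{segal}, and the Tate orbit lemma of \cite{NS}. The second starts from the HHR Slice Theorem. It writes $N_{C_2}^{C_4}BP_\R$ as an inverse limit of limits of hypercubes of localizations, by an analysis of their slice towers, and then returns to the first route for larger groups.

Our proof has one deep input, the HHR Reduction Theorem. This is the result from which the Slice Theorem is deduced, so it also underlies the second route. We need no hypercubes, no slice towers of localizations, no Tate constructions, and no spectral sequences, and the argument is the same for every $n$. Let $\bar r_i$ be the HHR generators, and let
\[x_i=N_{C_2}^G\bar r_i\in\pi^G_{i\rho}\MUG_{(2)},\]
where $\rho$ is the regular representation. The new step is the following.

\begin{theorem}\label{inj}
Fix $V\in RO(G)$. For all sufficiently large $i$, multiplication by $x_i$ is an injection
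\[\pi^G_V\MUG_{(2)}\to\pi^G_{V+i\rho}\MUG_{(2)}.\]
\end{theorem}

Here is how this gives \cref{main} for $n=1$, working $2$-locally. Let $a$ be the Euler class of the sign representation. If $i=2^k-1$, then $x_i$ vanishes on geometric fixed points, so $a^ex_i=0$ for some $e$. Thus $x_i$ kills every multiple of $a^e$. Taking $k$ large, \cref{inj} shows that the only multiple of $a^e$ in degree $V$ is zero. The towers of homotopy groups given by multiplication by $a$ are therefore pro-zero, and this implies cofreeness.

The reason for \cref{inj} is a count of degrees. Filter $\MUG_{(2)}$ by the degree of monomials in the $\bar r_i$ and their conjugates. Only a bounded range of filtrations matters in degree $V$, and likewise in degree $V+i\rho$, where the width of the range does not depend on $i$. Once the degree of $\bar r_i$ exceeds that width, $\bar r_i$ and its conjugates act as zero on the range. The multiples of $x_i$ then split off.

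\subsection*{Summary}
In \cref{sec2} we reduce \cref{main} to a statement about the Euler class. In \cref{sec3} we prove \cref{inj} and \cref{main}, and then recall how \cref{segal} follows.

\subsection*{Notation and Conventions}
Throughout, $G=C_{2^n}$ has order $g$ and generator $\gamma$, and $G'$ is its subgroup of index $2$. We write $\rho_H$ for the real regular representation of $H$, and $\rho=\rho_G$. The sign representation of $G/G'$ is $\sigma$, and $a\in\pi^G_{-\sigma}S^0$ is the class of the inclusion $S^0\to S^\sigma$. All $G$-spectra are genuine, and smash products, including relative ones, are derived.

We call $X$ \emph{$k$-connective} if $\underline\pi_jX=0$ for $j<k$, and \emph{connective} if this holds for $k=0$. Connectivities add under smash products, and $G_+\wedge_HS^{l\rho_H}$ is $l$-connective for $l\ge0$. Recall that $\MUG$ is connective and that $\Phi^G\MUG\simeq MO$ (\cite{HHR}, Section 5). Numbered references to \cite{Car} are to its first arXiv version.

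\subsection*{Acknowledgments}
The idea of deducing cofreeness from the HHR filtration and the infinitely many classes $x_{2^k-1}$ comes from \cite{Car}, where it is credited to Hill. \cref{restrict} adapts (\cite{Car}, 2.6), and the deduction of \cref{segal} is Carrick's. Monomial ideals, and the use of norm classes that vanish on geometric fixed points, come from \cite{HHR}. The induction over subgroups in \cref{criterion} is standard in work on the Segal Conjecture (see \cite{BR}, 2.2), and pro-zero towers of Euler classes are familiar from the Atiyah--Segal completion theorem \cite{AHJM}. The contribution of this paper is \cref{split}, and its use through \cref{inj}.

\section{Cofreeness and Euler Classes}\label{sec2}

\subsection{Cofreeness}
The fiber of $X\to F(EG_+,X)$ is $F(\widetilde EG,X)$, so $X$ is cofree exactly when $F(\widetilde EG,X)\simeq*$. Hence cofree $G$-spectra are closed under products, retracts, cofibers, and smashing with finite $G$-spectra.

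\begin{proposition}\label{restrict}
Let $n>1$. If $MU^{((G'))}$ is cofree, then so is the restriction of $\MUG$ to $G'$.
\end{proposition}

\begin{proof}
The Real orientation of $MU_\R$ gives an equivalence $MU_\R\wedge MU_\R\simeq MU_\R\wedge B$, where $B$ is a wedge of spheres $S^{k\rho_{C_2}}$, with finitely many for each $k\ge0$ (see \cite{HK}, Section 2). The restriction of $\MUG$ to $G'$ is therefore
\[N_{C_2}^{G'}(MU_\R\wedge MU_\R)\simeq MU^{((G'))}\wedge N_{C_2}^{G'}B.\]
By the distributive law for the norm (\cite{HHR}, Section 2.4), $N_{C_2}^{G'}B$ is a wedge of finite spectra $W_j=G'_+\wedge_HS^{l\rho_H}$, with finitely many for each $l\ge0$. The connectivity of $MU^{((G'))}\wedge W_j$ thus tends to infinity with $j$, so the wedge of these spectra is also their product. Each factor is cofree.
\end{proof}

\subsection{Euler classes and cofreeness}
The space $S^{\infty\sigma}$ is contractible as a $G'$-space and has $G$-fixed points $S^0$. For any $G$-spectrum $X$, passage to geometric fixed points therefore identifies
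\[(a^{-1}\pi^G_\star X)_V=\pi_V^G(S^{\infty\sigma}\wedge X)\cong\pi_{\dim V^G}\Phi^GX.\]
In particular,
\begin{equation}\label{torsion}
\text{if $y\in\pi^G_VX$ and $\Phi^Gy=0$, then $a^ey=0$ for all large $e$.}
\end{equation}

\begin{proposition}\label{criterion}
Let $X$ be a $G$-spectrum whose restriction to $G'$ is cofree. Suppose that for each $V\in RO(G)$ there is an $e\ge0$ for which
\[a^e:\pi^G_{V+e\sigma}X\to\pi^G_VX\]
is zero. Then $X$ is cofree.
\end{proposition}

\begin{proof}
For each $t\in\Z$, the tower $\{\pi^G_{t+e\sigma}X\}_e$ is pro-zero, so $F(S^{\infty\sigma},X)^G\simeq*$ by the Milnor sequence. The restriction of $F(S^{\infty\sigma},X)$ to $G'$ is also contractible, and hence $F(S^{\infty\sigma},X)\simeq*$.

Put $Z=F(\widetilde EG,X)$. By hypothesis $Z$ is contractible as a $G'$-spectrum. The unit sphere $S(\infty\sigma)$ is built from cells $G/G'\times D^j$, so $F(S(\infty\sigma)_+,Z)\simeq*$. The cofiber sequence $S(\infty\sigma)_+\to S^0\to S^{\infty\sigma}$ now gives
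\[Z\simeq F(S^{\infty\sigma},Z)\simeq F\big(\widetilde EG,F(S^{\infty\sigma},X)\big)\simeq*.\qedhere\]
\end{proof}

\section{Multiplication by Norm Classes}\label{sec3}

In this section, $R$ denotes $\MUG_{(2)}$.

\subsection{Generalities on Monomial Ideals}
We recall the twisted monoid ring
\[A=S^0[G\cdot\bar r_1,G\cdot\bar r_2,\ldots]=\bigwedge_{i\ge1}N_{C_2}^G\Big(\bigvee_{k\ge0}S^{ki\rho_{C_2}}\Big)\]
of (\cite{HHR}, Sections 2.4 and 6). It is an associative algebra in orthogonal $G$-spectra. As a $G$-spectrum, it is a wedge of spheres $S^m$ indexed by the monomials $m$ in the variables
\[\gamma^j\bar r_i\qquad(i\ge1,\ 0\le j<g/2).\]
We give $\gamma^j\bar r_i$ degree $2i$, so there are finitely many monomials of each degree. The group $G$ permutes the variables through $G/C_2$. The orbit of a monomial of degree $d$ with stabilizer $H$ contributes the summand
\begin{equation}\label{cell}
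G_+\wedge_HS^{l\rho_H},\qquad l=d/|H|.
\end{equation}
The product of $A$ is given by isomorphisms $S^m\wedge S^{m'}\to S^{mm'}$, and the augmentation $A\to S^0$ collapses the monomials of positive degree. The monomial
\[x_i=\prod_{0\le j<g/2}\gamma^j\bar r_i\]
is $G$-invariant of degree $ig$, and its sphere is $S^{i\rho}$.

We use the following results of HHR.

\begin{theorem}[\cite{HHR}]\label{hhr}
There are classes $\bar r_i\in\pi^{C_2}_{i\rho_{C_2}}R$, for $i\ge1$, and a map of associative algebras $A\to R$ that restricts on the sphere of $x_i$ to the norm $N_{C_2}^G\bar r_i\in\pi^G_{i\rho}R$, with the following properties.
\begin{enumerate}
\item $R\wedge_AS^0\simeq\HZ$ \textup{(the Reduction Theorem, \cite{HHR}, 6.5)}.
\item If $i=2^k-1$, then $\Phi^G(N_{C_2}^G\bar r_i)=0$ in $\pi_iMO$ \textup{(\cite{HHR}, 5.50)}.
\end{enumerate}
\end{theorem}

As in the introduction, we also write $x_i$ for the class $N_{C_2}^G\bar r_i$.

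\begin{construction}
The monomials of degree at least $u$ span an ideal $A_{\ge u}$ of $A$. For $0\le u\le v\le\infty$, define
\[A[u,v)=A_{\ge u}/A_{\ge v},\qquad R[u,v)=R\wedge_AA[u,v),\]
where $A_{\ge\infty}=*$. Thus $A[u,v)$ is the left $A$-module spanned by the monomials of degree $d$ with $u\le d<v$, and $R[0,\infty)=R$. For $u\le v\le w$, there is a cofiber sequence
\[R[v,w)\to R[u,w)\to R[u,v).\]
Since $A$ acts on $A[d,d+1)$ through the augmentation, \cref{hhr}(1) gives
\begin{equation}\label{layer}
R[d,d+1)\simeq\HZ\wedge A[d,d+1).
\end{equation}
\end{construction}

\begin{lemma}\label{split}
If $0<c\le i$, then right multiplication by $x_i$,
\[\mu:A[0,c)\wedge S^{i\rho}\to A[ig-c,ig+c),\]
is a split monomorphism of left $A$-modules.
\end{lemma}

\begin{proof}
Write the target as $D\vee D'$, where $D$ is spanned by the monomials divisible by $x_i$ and $D'$ by the others. Both sets of monomials are $G$-invariant, and $\mu$ is an isomorphism onto the submodule $D$. It remains to check that $D'$ is a submodule.

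Let $m$ be a monomial of $D'$, and suppose that $m'm$ is divisible by $x_i$. Then $m'$ contains one of the variables $\gamma^j\bar r_i$, so
\[\deg(m'm)\ge2i+(ig-c)\ge ig+c.\]
The product $m'm$ is therefore zero in $A[ig-c,ig+c)$.
\end{proof}

\subsection{Injectivity in a Fixed Degree}
Fix $V\in RO(G)$. Choose an integer $q>0$ such that $S^V$ is a finite $G$-CW spectrum with cells in dimensions strictly between $-q$ and $q$, and set $c=qg$.

\begin{lemma}\label{vanish}
For $i\ge c$, we have
\begin{enumerate}
\item $\pi^G_VR[c,\infty)=0$;
\item $\pi^G_{V+i\rho+1}R[0,ig-c)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{cell}, $A[c,\infty)$ is $q$-connective. Since $R$ and $A$ are connective, the bar construction shows that $R\wedge_AA[c,\infty)$ is $q$-connective. The cells of $S^V$ have dimension less than $q$.

(2) By \eqref{cell} and \eqref{layer}, $R[0,ig-c)$ is built by finitely many extensions from spectra $\HZ\wedge(G_+\wedge_HS^{l\rho_H})$ with $l|H|<ig-c$. The Wirthm\"uller isomorphism gives
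\[\pi^G_{V+i\rho+1}\big(\HZ\wedge(G_+\wedge_HS^{l\rho_H})\big)\cong[S^{V+1+s\rho_H},\HZ]^H,\qquad s=\frac{ig}{|H|}-l.\]
Here $s>c/|H|\ge q$, so $S^{V+1+s\rho_H}$ is $1$-connective and the group is zero.
\end{proof}

\begin{proof}[Proof of \cref{inj}]
Let $i\ge c$. The following diagram of left $A$-modules commutes, where the vertical maps are quotient maps and $\iota$ is the inclusion.
\[
\begin{tikzcd}
A\wedge S^{i\rho}\arrow[rr,"\cdot x_i"]\arrow[d,"p"']&&A\arrow[d]\\
{A[0,c)\wedge S^{i\rho}}\arrow[r,"\mu"]&{A[ig-c,ig+c)}\arrow[r,"\iota"]&{A[0,ig+c)}
\end{tikzcd}
\]
Apply $\pi^G_{V+i\rho}(R\wedge_A-)$. The top map becomes multiplication by $x_i$ on $\pi^G_VR$. The other way around the diagram becomes
\[\pi^G_VR\xrightarrow{\ p\ }\pi^G_VR[0,c)\xrightarrow{\ \mu\ }\pi^G_{V+i\rho}R[ig-c,ig+c)\xrightarrow{\ \iota\ }\pi^G_{V+i\rho}R[0,ig+c).\]
The first map is injective by \cref{vanish}(1), the second by \cref{split}, and the third by \cref{vanish}(2). Hence multiplication by $x_i$ is injective.
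\end{proof}

\subsection{Proof of Theorem 1.1}

\begin{proposition}\label{prozero}
For each $V\in RO(G)$ there is an $e\ge0$ for which
\[a^e:\pi^G_{V+e\sigma}\MUG\to\pi^G_V\MUG\]
is zero.
\end{proposition}

\begin{proof}
By \cref{inj}, we may choose $i=2^k-1$ so that multiplication by $x_i$ is injective on $\pi^G_VR$. We have $\Phi^Gx_i=0$ by \cref{hhr}(2), and $2=0$ in $\pi_0\Phi^G\MUG=\pi_0MO$. By \eqref{torsion}, there is an $e$ such that $a^ex_i=0$ in $\pi^G_\star R$ and $2a^e=0$ in $\pi^G_\star\MUG$.

Let $y=a^ez$ with $z\in\pi^G_{V+e\sigma}\MUG$. The image of $y$ in $\pi^G_VR$ is killed by $x_i$, so it is zero. Thus $y$ is killed by an odd integer. Since also $2y=0$, we get $y=0$.
\end{proof}

\begin{proof}[Proof of \cref{main}]
We induct on $n$. The restriction of $\MUG$ to $G'$ is cofree: for $n=1$ because $G'$ is trivial, and for $n>1$ by the inductive hypothesis and \cref{restrict}. By \cref{prozero}, the remaining hypothesis of \cref{criterion} holds, so $\MUG$ is cofree.
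\end{proof}

\begin{remark}
The conclusion of \cref{prozero} passes to $2$-localizations, and the proof of \cref{restrict} applies to them unchanged. The same induction therefore shows that $\MUG_{(2)}$ is cofree, and hence so is its retract $N_{C_2}^GBP_\R$.
\end{remark}

\subsection{The Segal Conjecture}
For completeness, we include the deduction of \cref{segal}, following (\cite{Car}, 2.11). Recall that a $C_2$-spectrum $Y$ is cofree if and only if $\Phi^{C_2}Y\to Y^{tC_2}$ is an equivalence.

\begin{proof}[Proof of \cref{segal}]
Let $G=C_4$, $Q=G/C_2$, and $M=\MUG$. There is a cofiber sequence of $Q$-spectra
\[(EG_+\wedge M)^{C_2}\to M^{C_2}\to(\widetilde EG\wedge M)^{C_2}\simeq N_e^QMO,\]
where the equivalence is (\cite{MSZ}, 1.1). The middle term is cofree by \cref{main}. The first term has contractible geometric fixed points, and its Tate construction is $(M_{hC_2})^{tQ}$. This vanishes by the Tate orbit lemma (\cite{NS}, I.2.1), which applies to any bounded below spectrum with $C_4$-action. The first term is therefore cofree, and hence so is $N_e^QMO$.

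Since $H\F_2$ is a retract of $MO$, it follows that $N_e^{C_2}H\F_2$ is cofree. This is the case $X=H\F_2$ of the theorem, to which the general case is formally reduced in the proof of (\cite{NS}, III.1.7).
\end{proof}

\end{document}
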